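\documentclass[10pt]{amsart}

\usepackage{times,amsfonts,amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\def\leq{\leqslant}
\def\geq{\geqslant}

\begin{document}

\title[A short proof on $M\setminus L$ near Freiman's points]{A short proof of a dimension bound for $M\setminus L$ near Freiman's isolated points}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Matheus and Moreira showed that the gap $(c_\infty,C_\infty)$ of the Lagrange spectrum around Freiman's number $\sigma=3.1181\dots$ meets the Markov spectrum in a set of Hausdorff dimension $>0.2628$.

We give a short proof of this theorem, checkable by hand, with $1/3$ in place of $0.2628$. The main tool is an identity which compares the values of Perron's function at positions one period apart. It replaces the digit-by-digit analysis of long forbidden strings.
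\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{Statement of the main result} The Lagrange spectrum $L$ and the Markov spectrum $M$ are closed subsets of $\mathbb{R}$ which record the best constants of approximation for irrational numbers and for indefinite binary quadratic forms. One has $L\subset M$, and the classical theory of both sets can be found in \cite{CF}.

The first elements of $M\setminus L$ are due to Freiman \cite{Fr68}, who found in 1968 a countable family of them, including an explicit number $\sigma=3.1181\dots$ The gap $(c_\infty,C_\infty)$ of $L$ containing $\sigma$ was studied by Berstein \cite{Be73}. According to a footnote in \cite[\S1.1]{ELMMV}, a thesis from 1976 already exhibited a Gauss-Cantor set inside $M\setminus L$ near $3.11$. In 2018, Matheus and Moreira \cite[Theorem 1.1]{MM} proved that
$$HD((M\setminus L)\cap(c_\infty,C_\infty))>0.2628,$$
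where $HD$ stands for Hausdorff dimension.

In this paper, we give a simpler proof of a slightly stronger statement. Set
$$c:=\frac{\sqrt{156817}}{127}=3.1181201781\dots \quad\textrm{and}\quad J:=(c,\,c+10^{-10}).$$

\begin{theorem}\label{t.main} The interval $J$ contains $\sigma$, it is disjoint from $L$, and $HD(M\cap J)>1/3$. In particular, $J\subset(c_\infty,C_\infty)$ and
$$HD((M\setminus L)\cap(c_\infty,C_\infty))>\frac13>0.2628.$$
\end{theorem}

The overall plan goes back to Freiman and is also the plan of \cite{MM}. In the terminology of \cite{LMMV}, one establishes \emph{local uniqueness} (a Markov value in $J$ forces a certain string) and \emph{self-replication} (this string forces a shifted copy of itself). One then attaches a Cantor set of tails to a sequence which is periodic on one side. In \cite{MM}, these steps use twenty forbidden or allowed strings, inequalities with up to ten decimal places, a recursive estimate on infinite tails, and a computer evaluation of sums with $2^{12}$ terms.

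The main change here is that self-replication follows from a single identity (Lemma \ref{l.identity}). It comes from the usual formulas for convergents, but we have not seen it used for this purpose. Thanks to it, local uniqueness is needed only for a string of length $17$ instead of $31$. This part is a compact version of the first half of the case analysis in \cite{MM}, and it fits in one table of fractions. Finally, the dimension bound reduces to a sum of five terms. The only results we quote are two general facts, stated in Section \ref{s.preliminaries}.

\begin{remark} The constant $1/3$ is chosen for ease of verification and is not optimal. The dimension in question is identified with that of an explicit Cantor set in \cite[Theorem 3.1]{MM}, and a general formula is given by Erazo, Jeffreys and Moreira \cite[\S1.3]{EJM}. The paper \cite{MM} also determines $C_\infty$ and the least element of $M\cap(c_\infty,C_\infty)$. We neither use nor reprove these complements.
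\end{remark}

\subsection{Organization of the article} Section \ref{s.preliminaries} fixes the notation. Section \ref{s.strings} contains the table and local uniqueness. In Section \ref{s.replication}, we prove the identity and deduce that $L\cap J=\emptyset$. In Section \ref{s.cantor}, we construct Markov values in $J$, and in Section \ref{s.dimension} we bound their dimension and finish the proof of Theorem \ref{t.main}. Appendix \ref{a.Berstein} compares $J$ with the explicit formulas for $c_\infty$ and $C_\infty$.

\section{Some preliminaries}\label{s.preliminaries}

\subsection{Continued fractions} Let $u=u_1\dots u_r$ be a word of positive integers, and let $p'/q'$ and $p/q$ be the last two convergents of $[0;u]=[0;u_1,\dots,u_r]$. For real $\xi\geq1$,
\begin{equation}\label{e.mobius}
[0;u,\xi]=\frac{p\xi+p'}{q\xi+q'}, \qquad p'q-pq'=(-1)^r.
\end{equation}

An infinite continued fraction $[0;a_1,a_2,\dots]$ with digits in $\{1,2\}$ lies between $[0;3]=1/3$ and $[0;1,3]=3/4$. If its digits begin with $u$, it therefore belongs to
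$$I(u):=\textrm{the open interval with endpoints } [0;u,3] \textrm{ and } [0;u,1,3].$$
For instance, $I(1)=(4/7,3/4)$ and $I(2)=(4/11,3/7)$.

\subsection{Lagrange and Markov spectra} For a sequence $A=(a_n)_{n\in\mathbb{Z}}$ of positive integers, write
$$x_n=[0;a_{n+1},a_{n+2},\dots],\qquad y_n=[0;a_{n-1},a_{n-2},\dots],\qquad \lambda_n=\lambda_n(A)=a_n+x_n+y_n.$$
By Perron's description, $M$ consists of the finite values of $m(A):=\sup_n\lambda_n(A)$, and $L$ consists of the finite values of $\limsup_{n\to\infty}\lambda_n(A)$. The first fact we quote is a theorem of Cusick (\cite{Cu}; see also \cite[Chapter 3]{CF}):
\begin{equation}\label{e.Cusick}
L \textrm{ is the closure of } \{m(A): A \textrm{ is periodic}\}.
\end{equation}

\subsection{Gauss-Cantor sets}\label{ss.Gauss} If $\mathcal{B}$ is a finite set of words, none of which is a prefix of another, then $K(\mathcal{B})$ denotes the set of numbers $[0;\gamma]$, where $\gamma$ runs over the infinite concatenations of words of $\mathcal{B}$.

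The second fact we quote is \cite[Proposition 9.7]{Fa}. Let $\phi_1,\dots,\phi_k$ be contractions of a closed interval into itself such that $|\phi_i(t)-\phi_i(t')|\geq b_i|t-t'|$ with $0<b_i<1$. If their attractor $K$ is the disjoint union of the sets $\phi_i(K)$, then $HD(K)\geq s$, where $\sum_i b_i^s=1$.

\subsection{Some notations} The transpose $u^T$ of a word or a sequence $u$ is obtained by reading it backwards. A bar means periodic repetition, and an asterisk marks the position $0$. Throughout the paper,
$$V:=221122, \qquad W:=1V2=12211222, \qquad W^T=2V1.$$
A position $n$ of $A$ is called \emph{central} if
$$a_{n-8}\dots a_{n+8}=W\,2\,W,$$
that is, if $a_n=2$ and the digits of $x_n$ and $y_n$ begin with $W$ and $W^T$ respectively. We denote by $P=\dots W2\,W2^*\,W2\dots$ the periodic sequence with period $W2$. All multiples of $9$ are central positions of $P$.

\section{Forbidden and allowed strings}\label{s.strings}

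\begin{lemma}\label{l.121} If $m(A)<3.14$, then $A\in\{1,2\}^{\mathbb{Z}}$ and $A$ does not contain $121$.
\end{lemma}

\begin{proof} All digits are at most $3$, so $x_n,y_n>1/4$ for every $n$. A digit $a_n=3$ would then give $\lambda_n>3.5$. At the middle of $121$ we would have $x_n,y_n\in I(1)$, so that $\lambda_n>2+8/7>3.14$.
\end{proof}

An infinite word in $1$ and $2$ avoiding $121$ begins with one of the seven words
$$1,\quad 21,\quad 222,\quad 2212,\quad 22111,\quad V1,\quad V2,$$
because $22112$ can only be followed by $2$. For each of these words $w$, Table \ref{table} gives the intervals $I(1w)$ and $I(2w)$, except for $I(121)$, which is not needed. Its last two columns are obtained by rounding outwards, with
$$S:=[1.11812,\,1.118121] \quad\textrm{and}\quad S-I:=\{s-y: s\in S,\ y\in I\}.$$

\begin{table}[ht]
\centering
\small
\renewcommand{\arraystretch}{1.5}
\begin{tabular}{c|c|c|c|c}
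$w$ & $I(1w)$ & $I(2w)$ & $I(1w)$ lies in & $S-I(2w)$ lies in\\
\hline
$1$ & $(\frac{4}{7},\frac{7}{11})$ & $(\frac{4}{11},\frac{7}{18})$ & $(0.571,\,0.637)$ & $(0.729,\,0.755)$\\
$2212$ & $(\frac{97}{138},\frac{64}{91})$ & $(\frac{97}{235},\frac{64}{155})$ & $(0.7028,\,0.7033)$ & $(0.7052,\,0.7054)$\\
$22111$ & $(\frac{69}{98},\frac{112}{159})$ & $(\frac{69}{167},\frac{112}{271})$ & $(0.7040,\,0.7045)$ & $(0.7048,\,0.7050)$\\
$V1$ & $(\frac{389}{552},\frac{642}{911})$ & $(\frac{389}{941},\frac{642}{1553})$ & $(0.704710,\,0.704721)$ & $\mathbf{(0.704726,\,0.704731)}$\\
$V2$ & $(\frac{611}{867},\frac{938}{1331})$ & $(\frac{611}{1478},\frac{938}{2269})$ & $\mathbf{(0.704728,\,0.704734)}$ & $(0.704722,\,0.704725)$\\
$222$ & $(\frac{41}{58},\frac{63}{89})$ & $(\frac{41}{99},\frac{63}{152})$ & $(0.706,\,0.708)$ & $(0.7036,\,0.7040)$\\
$21$ & --- & $(\frac{18}{43},\frac{11}{26})$ & --- & $(0.695,\,0.700)$
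\end{tabular}
\medskip
\caption{The intervals $I(1w)$ and $I(2w)$ increase from top to bottom.}\label{table}
\end{table}

\begin{lemma}[Local uniqueness]\label{l.unique} If $3.11812<\lambda_0(A)\leq m(A)<3.118121$, then $0$ is a central position of $A$ or of $A^T$.
\end{lemma}

\begin{proof} Lemma \ref{l.121} applies. Since $\lambda_0>3$, we have $a_0=2$, and $a_1$, $a_{-1}$ are not both $2$. They are not both $1$ either, so after a transposition we may assume that $a_1=1$ and $a_{-1}=2$.

The digits of $x_0$ and $y_0$ now begin with $1w$ and $2w'$, where $w\neq21$ and $w'$ are among our seven words. As $x_0+y_0\in S$, the number $x_0$ lies in both $I(1w)$ and $S-I(2w')$. The only intervals in the fourth and fifth columns of Table \ref{table} which meet each other are the two in boldface. Hence $1w=1V2=W$ and $2w'=2V1=W^T$.
\end{proof}

\section{Sequences with Markov values in $J$}\label{s.replication}

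Let $\theta=(396+\sqrt{156817})/254=3.1181152\dots$ Since $156817=396^2+1$, this is the positive solution of the first equation below, and the second follows from $c=2\theta-396/127$:
\begin{equation}\label{e.theta}
\theta=\frac{396}{127}+\frac{1}{254^2\,\theta}, \qquad c=\frac{396}{127}+\frac{2}{254^2\,\theta}.
\end{equation}

\begin{lemma}\label{l.identity} Let $n$ be a central position of $A$, and put
$$X_n:=a_{n+9}+x_{n+9}+\frac{105}{254},\qquad Y_n:=a_{n-9}+y_{n-9}+\frac{179}{254}.$$
Then $X_n<\lambda_{n+9}$, $Y_n<\lambda_{n-9}$ and
\begin{equation}\label{e.identity}
254^2\,(\lambda_n-c)=\frac{1}{X_n}+\frac{1}{Y_n}-\frac{2}{\theta}.
\end{equation}
For $A=P$, one has $X_0=Y_0=\theta$ and $\lambda_0(P)=c$.
\end{lemma}

\begin{proof} The last two convergents of $[0;W]$ are $74/105$ and $179/254$, and those of $[0;W^T]$ are $74/179$ and $105/254$. By \eqref{e.mobius},
\begin{equation}\label{e.W}
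[0;W,\xi]=\frac{179}{254}+\frac{1}{254^2\left(\xi+\frac{105}{254}\right)},\qquad
[0;W^T,\xi]=\frac{105}{254}+\frac{1}{254^2\left(\xi+\frac{179}{254}\right)}.
\end{equation}
Therefore
$$x_n=\frac{179}{254}+\frac{1}{254^2X_n} \quad\textrm{and}\quad y_n=\frac{105}{254}+\frac{1}{254^2Y_n}.$$
Since $2+\frac{179}{254}+\frac{105}{254}=\frac{396}{127}$, adding these equalities and using \eqref{e.theta} gives \eqref{e.identity}.

The digits of $y_{n+9}$ begin with $W^T$ and those of $x_{n-9}$ begin with $W$. Thus \eqref{e.W} gives $y_{n+9}>105/254$ and $x_{n-9}>179/254$, which are the two claimed inequalities.

For $A=P$ we have $x_9=x_0$ and $y_{-9}=y_0$. Hence $X_0$ and $Y_0$ both solve the first equation in \eqref{e.theta}. So they equal $\theta$, and $\lambda_0(P)=c$ by \eqref{e.identity}.
\end{proof}

Suppose that $m(A)$ barely exceeds $c$. Then $X_n$ cannot be much larger than $\theta$, so \eqref{e.identity} prevents $Y_n$ from being much smaller than $\theta$. This lower bound is all that self-replication requires.

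\begin{lemma}[Self-replication]\label{l.replication} If $m(A)<c+10^{-10}$ and $n$ is a central position of $A$, then so is $n-9$.
\end{lemma}

\begin{proof} We have $X_n<\lambda_{n+9}<3.118121$ and $254^2(\lambda_n-c)<7\cdot10^{-6}$. By \eqref{e.identity},
\begin{equation}\label{e.Y}
\frac{1}{Y_n}<\frac{2}{\theta}-\frac{1}{3.118121}+7\cdot10^{-6}<0.641414-0.320705+0.000007=0.320716.
\end{equation}
Hence $Y_n>3.11802$, and so $a_{n-9}+y_{n-9}>2.41329$. In view of Lemma \ref{l.121}, this means that $a_{n-9}=2$ and $y_{n-9}>0.41329$.

On the other hand, the digits of $x_{n-9}$ begin with $W=1V2$, so $x_{n-9}>0.704728$ by Table \ref{table}. As $\lambda_{n-9}<3.118121$, we obtain
$$\frac{112}{271}<0.41329<y_{n-9}<0.413393<\frac{611}{1478}.$$
In particular, the first digit of $y_{n-9}$ is $2$, and the only interval in the third column of Table \ref{table} which can contain $y_{n-9}$ is $I(2V1)$. Thus the digits of $y_{n-9}$ begin with $2V1=W^T$, and $n-9$ is central.
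\end{proof}

\begin{proposition}\label{p.gap} $L\cap J=\emptyset$.
\end{proposition}

\begin{proof} Otherwise, since $J$ is open, \eqref{e.Cusick} provides a periodic sequence $A$ with $m(A)\in J$. After a shift, $m(A)=\lambda_0(A)$. After a transposition if needed, $0$ is central by Lemma \ref{l.unique}. By Lemma \ref{l.replication}, so are $-9,-18,\dots$ The periodic sequences $A$ and $P$ therefore agree at all negative positions, and hence everywhere. Then $m(A)=\lambda_0(P)=c\notin J$, a contradiction.
\end{proof}

\section{A family of Markov values in $J$}\label{s.cantor}

For $\gamma\in\{1,2\}^{\mathbb{N}}$, consider the sequence
$$A_\gamma:=\overline{W2}\;W2^*\;W2\;1V1\;1\,\gamma.$$
It agrees with $P$ at all positions $n\leq16$, and it continues with $11\gamma$. Sequences of this shape appear in \cite{Fr68} and \cite[Proposition 7.1]{MM}. In this notation, Freiman's number is
\begin{equation}\label{e.sigma}
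\sigma=\lambda_0(A_\gamma)\quad\textrm{for}\quad\gamma=\overline{V122}.
\end{equation}

\begin{lemma}\label{l.inJ} For every $\gamma\in\{1,2\}^{\mathbb{N}}$, one has $\lambda_0(A_\gamma)\in J$.
\end{lemma}

\begin{proof} The position $0$ is central, and $Y_0=\theta$ because $A_\gamma$ agrees with $P$ on the left. Since $x_9\in I(1V1)$, Table \ref{table} gives $3.11809<X_0<3.11811<\theta$. By \eqref{e.identity},
$$0<254^2(\lambda_0-c)=\frac{\theta-X_0}{\theta X_0}<\frac{3\cdot10^{-5}}{9}<254^2\cdot10^{-10}.$$
This proves the lemma.
\end{proof}

\begin{lemma}\label{l.inM} If $11\gamma$ contains neither $121$ nor $212$, then $m(A_\gamma)=\lambda_0(A_\gamma)$.
\end{lemma}

\begin{proof} The sequence $A_\gamma$ does not contain $121$, and its strings $212$ are centered at the positions $9j+1$ with $j\leq1$.

Let $n$ be a position with $\lambda_n>3.1$. Then $a_n=2$, and its two neighbors are a $1$ and a $2$. If that $1$ were next to another $1$, then $x_n$ and $y_n$ would lie in $I(11)$ and $I(2)$, in some order, and $\lambda_n<2+\frac{7}{11}+\frac37<3.1$. Hence $n=9j$ or $n=9j+2$ with $j\leq1$. The second case is impossible, because there $x_n\in I(21)$ and $y_n\in I(1222)$, so that $\lambda_n<2+\frac{7}{18}+\frac{63}{89}<3.1$.

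It remains to compare the positions $9j$ with $j\leq1$. They all carry the digit $2$ and have the same $y_{9j}$, so it is enough to show that $x_0$ is the largest of the $x_{9j}$. We have $x_9\in I(1V1)$, while $x_{9j}\in I(1V2)$ for $j\leq0$. By Table \ref{table},
$$x_9<x_{9j}\quad\textrm{for all } j\leq0,$$
and in particular $x_9<x_0$. By \eqref{e.W}, the map $\xi\mapsto[0;W,\xi]$ is decreasing. So for $j<0$,
$$x_{9j}=[0;W,2+x_{9j+9}]<[0;W,2+x_9]=x_0,$$
as required.
\end{proof}

\section{Lower bound on $HD(M\cap J)$}\label{s.dimension}

We take our tails from the alphabet
$$\mathcal{B}:=\{1,\ 2211,\ 22211,\ 222211,\ 2222211\}.$$
As with the alphabet $\{1,22\}$ used near $3.29$ in \cite{MM1}, the one-letter word contracts weakly, and this makes the dimension large.

\begin{proposition}\label{p.dimension} $HD(K(\mathcal{B}))>1/3$.
\end{proposition}

\begin{proof} For $\beta\in\mathcal{B}$, let $\phi_\beta(t)=[0;\beta,1/t]$. These maps send $D=[2/5,5/7]$ into itself: $\phi_1(D)=[7/12,5/7]$, and the other four images lie in $[2/5,3/7]$. By \eqref{e.mobius}, $|\phi_\beta'(t)|=(q+q't)^{-2}$, where $(q,q')$ is respectively
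$$(1,1),\quad(12,7),\quad(29,17),\quad(70,41),\quad(169,99).$$
Thus the $\phi_\beta$ are contractions of $D$. Their attractor is $K(\mathcal{B})$, and its five images are disjoint because no word of $\mathcal{B}$ is a prefix of another.

On $D$, the five values of $q+q't$ are at most $12/7$, $17$, $42$, $100$ and $240$. We may therefore apply the result in \S\ref{ss.Gauss}, taking for the $b_i$ the inverse squares of these numbers. Since
\begin{align*}
\sum_i b_i^{1/3}&=(12/7)^{-2/3}+17^{-2/3}+42^{-2/3}+100^{-2/3}+240^{-2/3}\\
&>0.698+0.151+0.082+0.046+0.025=1.002,
\end{align*}
the solution of $\sum_i b_i^s=1$ satisfies $s>1/3$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.main}] We have $\sigma\in J$ by \eqref{e.sigma} and Lemma \ref{l.inJ}, and $L\cap J=\emptyset$ by Proposition \ref{p.gap}. Hence $J$ is contained in the gap $(c_\infty,C_\infty)$ of $L$ around $\sigma$, and
$$M\cap J\subset(M\setminus L)\cap(c_\infty,C_\infty).$$

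Let $t=[0;\gamma]\in K(\mathcal{B})$. Every maximal run of equal digits in $11\gamma$ has length at least $2$, so $11\gamma$ contains neither $121$ nor $212$. By Lemmas \ref{l.inJ} and \ref{l.inM}, the number
$$h(t):=\lambda_0(A_\gamma)=2+[0;\overline{W^T,2}]+[0;W,2,1,V,1,1+t]$$
belongs to $M\cap J$. The right-hand side is a non-constant M\"obius function of $t$ with no pole in $[0,1]$, so $h$ is bi-Lipschitz. By Proposition \ref{p.dimension},
$$HD(M\cap J)\geq HD(h(K(\mathcal{B})))=HD(K(\mathcal{B}))>1/3,$$
and the proof is complete.
\end{proof}

\appendix

\section{Berstein's interval and the interval $J$}\label{a.Berstein}

In \cite[Section 3]{MM}, the endpoints of the gap are also given explicitly, namely $c_\infty=\lambda_0(P)$ and $C_\infty=\lambda_0(A)=3.1181201783\dots$, for a certain $A\in\{1,2\}^{\mathbb{Z}}$ of the form
$$A=\dots111222\;2\;W2^*\;W2\;W\dots$$
The inclusion $J\subset(c_\infty,C_\infty)$ can be checked directly from these formulas too, without knowing that they describe a gap of $L$.

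Indeed, $c_\infty=c$ by Lemma \ref{l.identity}. The position $0$ of $A$ is central and $x_9\in I(1V2)$, so $X_0<3.118121$ by Table \ref{table}. If $C_\infty$ were less than $c+10^{-10}$, the estimate \eqref{e.Y} would hold for $n=0$ and would give $y_{-9}>0.41329$. But $y_{-9}\in I(222111)$, so $y_{-9}<112/271<0.41329$. Therefore $C_\infty\geq c+10^{-10}$.

\end{document}
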